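\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Forward Particle Production Beyond One Loop - Quark Loops in the Hybrid Formalism.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forward hadron production in the hybrid formalism is known to one loop. We take the quark channel beyond this order by calculating all terms of the form $\alpha_s^{n+1}n_f^n$. For flavor nonsinglet spectra this includes the complete $n_f$ dependent part of the NNLO correction. The result is exact in the longitudinal momentum fractions, in $N_c$ and in multiple eikonal scattering, and it is finite after $\overline{\rm MS}$ and rapidity factorization. It shows how quark loops make the coupling run in the one loop formula, where the scale has so far been set by prescription. At large transverse momentum the inelastic term of Altinoluk and Kovner sums to a quartic polynomial in a single running coupling, and comes to include scattering on the sea quarks of the target.
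\end{abstract}
\maketitle

\section{Introduction.}

Forward hadron spectra in dA and pA collisions are among the main pieces of evidence for gluon saturation, as described by the Color Glass Condensate \cite{cgc}. The weight of this evidence depends on the accuracy of the calculations. Much of the early modelling has been replaced by perturbation theory, but some remains. In particular the scale of the coupling is still chosen by hand, and removing this freedom requires going one order higher.

The standard framework is the hybrid formalism \cite{dhj}. In the quark channel, which dominates at forward rapidity, it reads
\begin{equation}\label{hybrid}
\frac{dN_h}{d^2kd\eta}=\sum_{q,\bar q}\int_{x_F}^1\frac{dz}{z^2}D_{h/q}(z,\mu)\int_{x_1}^1\frac{d\xi}{\xi}\,x_1f_q\Big(\frac{x_1}{\xi},\mu\Big)\,n\Big(\xi,\frac kz\Big),\qquad x_1=\frac{x_F}{z}.
\end{equation}
Here $n(\xi,k)$ is the distribution of the scattered quark in momentum fraction and transverse momentum. At leading order $n=\delta(1-\xi)N_F(k)/(2\pi)^2$, where $N_F$ is the Fourier transform of the dipole $S(r)$. Altinoluk and Kovner \cite{ak} showed that at $k\gg Q_s$ an inelastic term is equally important:
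\begin{equation}\label{akterm}
n_{inel}=\frac{\alpha_s}{2\pi^2k^4}\,(\bar\xi^2C_F+\xi N_c)\,p(\xi)\int\frac{d^2q}{(2\pi)^2}q^2N_F(q),\qquad p(\xi)=\frac{1+\xi^2}{1-\xi}.
\end{equation}
The integral runs over the soft modes of the target. Throughout, a bar on a fraction means $\bar\xi=1-\xi$.

The complete one loop (NLO) correction followed in \cite{cxy}, and was matched to collinear factorization in \cite{match}. Later work has dealt with the rapidity subtraction \cite{aabkl,imt}, the resummation of large logarithms \cite{threshold,aakl} and the matching to parton showers \cite{shower}. The impact factor in all these papers is the one loop one. Some ingredients of the next order are available, namely the one loop gluon emission wave function \cite{lp} and tree level three parton production \cite{trijet}. To our knowledge they have not been assembled into any finite NNLO correction to eq.(\ref{hybrid}). This matters in practice. Plausible running coupling prescriptions give NLO results that differ by one to two orders of magnitude. The cause was identified in \cite{rc}, but the coordinate space cure proposed there is again a prescription, and it does not cover the terms that need collinear subtraction.

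In this paper we calculate all terms of order $\alpha_s^{n+1}n_f^n$ in the impact factor for $n(\xi,k)$. For $n=1$ this is a gauge invariant part of the NNLO correction, with its real and virtual contributions. There are two physical effects. Quark loops far from the target make the coupling run. A loop can also straddle the target, so that the target resolves the emitted gluon into a quark and an antiquark. The results are eq.(\ref{final}), valid at any $k$, and eq.(\ref{weight}), which extends eq.(\ref{akterm}) to all orders in $\alpha_sn_f$.

The closest earlier work concerns soft gluons. Quark loops were summed in the small $x$ evolution kernel in \cite{balitsky,kw,gkrw}, and in soft gluon production between dilute objects in \cite{hk}. From \cite{kw} we borrow the device of subtracting a pointlike pair at the position of the gluon. The collinear part of our problem is related to transverse momentum distributions at large $n_f$ \cite{sv}, and we sum it by the method of \cite{pmp}.

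Sec. 2 derives the cross section before factorization. Sec. 3 removes the divergences and gives the finite formula. Sec. 4 treats large transverse momentum, and Sec. 5 discusses consequences and limitations.

\section{The basic calculation - a quark dressed by quark loops}

We use light cone perturbation theory in the gauge $A^+=0$, with massless quarks, in $d=4-2\epsilon$ dimensions. The target is a shock wave with fundamental Wilson lines $V_x$. Its averages are invariant under translations, rotations, color rotations and charge conjugation.

We consider the flavor nonsinglet channel, in which the observed parton lies on the fermion line of the incoming quark. We call this the tagged line. For the difference $h=\pi^+-\pi^-$ nothing else contributes. Indeed $D_{h/g}=0$ by charge conjugation, and a quark taken from a closed loop comes with the flavor sum $\sum_qD_{h/q}$, which vanishes by isospin.

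Define
\begin{equation}
\beta=-\frac{n_f}{6\pi},\qquad\lambda=\beta\alpha_s(\mu^2),
\end{equation}
and expand in $1/n_f$ at fixed $\lambda$ and fixed Wilson lines. A quark loop with two quantum gluon legs is of order one, however often it interacts with the target. A vertex on the tagged line, a self coupling of quantum gluons, or a loop with more legs costs at least $n_f^{-1/2}$. A subgraph tied to the tagged line by a single gluon exchanges no plus momentum with it, and belongs to the target field.

The terms $\alpha_s\lambda^n$ therefore come from one chain of quark loops with both ends on the tagged line. All plus momenta are positive, so at any light cone time the chain contains either one gluon or one $q\bar q$ pair. We need only these two components of the dressed quark.

\subsection{The emission kernel}

Let the incoming quark have unit plus momentum. After the emission it has fraction $\xi$ and relative transverse momentum $\kappa$. Within the pair the quark has fraction $\zeta$ and relative momentum $l$. We abbreviate
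\begin{equation}
\omega=\zeta\bar\zeta,\qquad\Delta=\bar\zeta-\zeta,\qquad Q^2=\kappa^2/\xi,\qquad M^2=l^2/\omega .
\end{equation}
The squared invariant masses of the two Fock states are $Q^2/\bar\xi$ and $(Q^2+M^2)/\bar\xi$. In the frame where the gluon has no transverse momentum, the currents of the tagged quark and of the pair in $d=4$ are
\begin{equation}
J^+=2\sqrt\xi,\qquad J^i=\frac{(A\kappa)^i}{\bar\xi\sqrt\xi},\qquad j^+=2\bar\xi\sqrt\omega,\qquad j^i=\frac{(Bl)^i}{\sqrt\omega},
\end{equation}
\begin{equation}
A^{ij}=(1+\xi)\delta^{ij}+ih\bar\xi\epsilon^{ij},\qquad B^{ij}=\Delta\,\delta^{ij}+ih'\epsilon^{ij},
\end{equation}
where $h,h'=\pm1$ label the helicities.

Instantaneous and transverse exchange together create the pair with the vertex $g^2t^a\otimes t^a\,[J^+j^+/\bar\xi^2-J^ij^i/Q^2]$. Dividing by $-(Q^2+M^2)/\bar\xi$ gives the wave function $g^2\sqrt{\xi\omega}\,\phi\;t^a\otimes t^a$, where
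\begin{equation}\label{phi}
\phi(\kappa,l)=\frac1{l^2+\omega Q^2}\left[\frac{(A\kappa)\cdot(Bl)}{\kappa^2}-4\omega\right].
\end{equation}
The longitudinal measures are $d\xi/(4\pi\xi\bar\xi)$ and $d\zeta/(4\pi\omega)$. At lowest order the probabilities of the two components, per $d\xi\,d^2\kappa/(2\pi)^2$, are then
\begin{equation}\label{prob}
2C_F\,\alpha_0\frac{p_\epsilon}{\kappa^2},\qquad\qquad 2C_F\,\alpha_0^2\,\frac{n_f}{2\bar\xi}\int_0^1d\zeta\int_l\overline{|\phi|^2}.
\end{equation}
Here $\alpha_0$ is the bare coupling, $\int_l=\int d^2l/(2\pi)^2$, and the overline is the average over $h,h'$. The $d$ dimensional splitting function is $p_\epsilon=2\xi/\bar\xi+(1-\epsilon)\bar\xi$.

Each additional loop inserts one more pair state with the same $\xi$ and $\kappa$. By Lorentz invariance and current conservation, the sum over pairs of mass $M$ gives, in any dimension,
\begin{equation}\label{tensor}
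j^ij^{k*}\to M^2\delta^{ik}\varrho(M^2),\qquad j^+j^{+*}\to\bar\xi^2\varrho(M^2),\qquad j^+j^{i*}\to0 .
\end{equation}
The function $\varrho$, equal to $\alpha_0n_f/6\pi$ in $d=4$, is the spectral density of the usual vacuum polarization
\begin{equation}\label{Pi}
\Pi(Q^2)=\int\frac{dM^2\varrho}{M^2+Q^2}=-\beta\alpha_0\frac{G(\epsilon)}{\epsilon}\Big(\frac{\mu^2}{Q^2}\Big)^\epsilon,\qquad G(\epsilon)=\frac{6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}.
\end{equation}
An insertion in the instantaneous line gives $-\Pi$. An insertion in the transverse line gives $Q^{-2}\int dM^2\varrho M^2/(M^2+Q^2)$, which is also $-\Pi$, because $\int dM^2\varrho$ is scaleless. Both components of the wave function are thus divided by $1+\Pi(Q^2)$.

With the $\overline{\rm MS}$ relation $1/\alpha_0=1/\alpha_s+\beta/\epsilon$, the effective charge is finite:
\begin{equation}\label{charge}
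\hat\alpha(Q^2)=\frac{\alpha_0}{1+\Pi(Q^2)}\ \longrightarrow\ \frac{\alpha_s}{1+\lambda\ln(Q^2/\bar\mu^2)},\qquad\bar\mu^2=e^{5/3}\mu^2 .
\end{equation}
We denote the dressed pair wave function by $\chi=\hat\alpha\phi$.

Now take the overlap of two wave functions at momenta $\kappa$ and $\kappa'$, summed over the gluon and all internal states of the pair. Call it $2C_FW$. From eqs.(\ref{prob}) and (\ref{tensor}), with $\hat\alpha'=\hat\alpha(Q'^2)$,
\begin{equation}
W=\frac{\hat\alpha\hat\alpha'}{\alpha_0}\left\{p_\epsilon\frac{\kappa\cdot\kappa'}{\kappa^2\kappa'^2}\left[1+\int\frac{dM^2\varrho\,M^2}{(M^2+Q^2)(M^2+Q'^2)}\right]+\frac2{\bar\xi}\int\frac{dM^2\varrho}{(M^2+Q^2)(M^2+Q'^2)}\right\}.
\end{equation}
By partial fractions the square bracket equals $[Q^2(1+\Pi)-Q'^2(1+\Pi')]/(Q^2-Q'^2)$, and the last integral equals $(\Pi'-\Pi)/(Q^2-Q'^2)$. The bare coupling drops out:
\begin{equation}\label{W}
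W(\kappa,\kappa')=p_\epsilon\frac{\kappa\cdot\kappa'}{\kappa^2\kappa'^2}\;\frac{\kappa^2\hat\alpha(\kappa'^2/\xi)-\kappa'^2\hat\alpha(\kappa^2/\xi)}{\kappa^2-\kappa'^2}+\frac{2\xi}{\bar\xi}\;\frac{\hat\alpha(\kappa^2/\xi)-\hat\alpha(\kappa'^2/\xi)}{\kappa^2-\kappa'^2}.
\end{equation}

Both $W$ and $\chi$ are linear in $\hat\alpha$, so they can be transformed to coordinate space at all orders. In $d=4$ write
\begin{equation}
\hat\alpha={\cal B}\big[(\bar\mu^2/Q^2)^u\big],\qquad{\cal B}[g]\equiv\alpha_s\sum_{n\ge0}\lambda^n\,\partial_u^ng\big|_{u=0}.
\end{equation}
All our formulae are meant as power series in this sense. Let $X,Y,\rho$ be conjugate to $\kappa,\kappa',l$. The divided differences in eq.(\ref{W}) have the form
\begin{equation}
\frac{(\kappa'^2)^{-\nu}-(\kappa^2)^{-\nu}}{\kappa^2-\kappa'^2}=\frac1{\Gamma(\nu)}\int_0^1dt\int_0^\infty ds\,s^\nu e^{-s(\bar t\kappa^2+t\kappa'^2)},
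\end{equation}
with $\nu=1+u$ and $\nu=u$. The two denominators of $\chi$ are exponentiated in the same way. The Gaussian integrals and the $s$ integral give
\begin{eqnarray}
\tilde W(X,Y)&=&{\cal B}\left\{\frac{\Gamma(1-u)}{4\pi^2\Gamma(1+u)}\int_0^1dt\Big(\frac{\xi\bar\mu^2E_1}{4t\bar t}\Big)^u\left[(1-u)\,p\,\frac{X\cdot Y}{E_1^2}-\frac{2\xi}{\bar\xi}\frac u{E_1}\right]\right\},\label{Wx}\\
\tilde\chi(X,\rho)&=&-{\cal B}\left\{\frac{\xi\omega\,\Gamma(1-u)}{4\pi^2\Gamma(1+u)}\int_0^1dt\Big(\frac{\bar\mu^2\bar tE_2}{4t}\Big)^u\left[(1-u)\frac{(AX)\cdot(B\rho)}{E_2^2}+\frac{4u}{\bar tE_2}\right]\right\},\label{chix}
\end{eqnarray}
where $E_1=tX^2+\bar tY^2$ and $E_2=t\xi X^2+\omega\rho^2$. The last integral is continued from $u>0$.

In the first term of eq.(\ref{Wx}), the substitution $t\to\bar tY^2/E_1$ preserves the form of the factor raised to the power $u$ and replaces $E_1^2$ by $X^2Y^2$. The terms needed at NNLO are then elementary:
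\begin{eqnarray}
\tilde W&=&\frac{\alpha_s}{4\pi^2}\left\{p\,\frac{X\cdot Y}{X^2Y^2}\left[1+\lambda\frac{X^2L_X-Y^2L_Y}{X^2-Y^2}\right]-\lambda\frac{2\xi}{\bar\xi}\frac{L_X-L_Y}{X^2-Y^2}+O(\lambda^2)\right\},\label{W2}\\
\tilde\chi&=&-\frac{\alpha_s}{4\pi^2}\frac{\xi}{\xi X^2+\omega\rho^2}\left[\frac{(AX)\cdot(B\rho)}{\rho^2}+4\omega\right]+O(\alpha_s\lambda),\label{chi2}
\end{eqnarray}
with $L_X=\ln(\xi\bar\mu^2X^2/c_0^2)$ and $c_0=2e^{-\gamma_E}$.

\subsection{Quark production}

Write the dressed quark as $(1-\frac12\psi^\dagger\psi+\psi)|q\rangle$, where $\psi$ creates the two components found above. Let $|b\rangle$ be an outgoing eigenstate of the coupled gluon and pair system. Orthogonality to the dressed quark fixes the one quark component of the dressed state $|q,b\rangle$ to be $-\psi^\dagger|q,b\rangle$. With the eikonal scattering operator $\hat S$, the amplitudes with and without radiation are therefore
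\begin{equation}\label{amps}
\langle q,b|\hat S\psi-\psi\hat S|q\rangle,\qquad\qquad\langle q|(1-\psi^\dagger\psi)\hat S+\psi^\dagger\hat S\psi|q\rangle .
\end{equation}
The state $b$ is not observed. By completeness, the sum over $b$ can be replaced by a sum over bare gluons and bare pairs. All quark loops in the final state are accounted for by this step, and only the space-like charge (\ref{charge}) is ever needed.

Let the tagged quark be at $x$ in the amplitude and at $y$ in its conjugate. The radiated system has its center of momentum at $v$, and the members of the pair are at $v_1=v+\bar\zeta\rho$ and $v_2=v-\zeta\rho$. Set $r=x-y$, $X=x-v$ and $Y=y-v$. The parent quark is at $x-\bar\xi X$, so the first amplitude in eq.(\ref{amps}) is the wave function times
\begin{equation}\label{M}
{\cal M}=V_xt^a\otimes V_{v_1}t^aV^\dagger_{v_2}-t^aV_{x-\bar\xi X}\otimes t^a .
\end{equation}
A gluon scatters like a pair with $\rho=0$. Only two correlators occur in the cross section:
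\begin{equation}
S(r)=\frac1{N_c}\langle{\rm tr}\,V_xV_y^\dagger\rangle,\qquad\Theta(x,y;v)=\frac2{N_c}\Big\langle{\rm tr}[V_xt^aV_y^\dagger t^b]\;{\rm tr}[t^bV_{v_1}t^aV_{v_2}^\dagger]\Big\rangle .
\end{equation}
We keep $N_c$ finite. At large $N_c$ the second correlator reduces to $\frac{N_c}2S(x-v_2)S(v_1-y)$.

Any correlator ${\cal O}(\zeta,\rho)$ can be split into its value ${\cal O}_0$ at $\rho=0$ and a remainder. The first part is common to the gluon and the pair, and so multiplies $\tilde W$. The sum over radiated states is thus the linear operation
\begin{equation}\label{K}
{\cal K}_{XY}[{\cal O}]=2\tilde W(X,Y)\,{\cal O}_0+\frac{n_f}{\bar\xi}\int_0^1d\zeta\int d^2\rho\;\overline{\tilde\chi^*(Y,\rho)\tilde\chi(X,\rho)}\;({\cal O}-{\cal O}_0).
\end{equation}
Complex conjugation of $\Theta$ interchanges $v_1$ and $v_2$, as well as $x$ and $y$. The first interchange has no effect under ${\cal K}$, because $\tilde\chi$ is invariant under $(\zeta,\rho,h')\to(\bar\zeta,-\rho,-h')$.

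We write
\begin{equation}\label{nSigma}
n(\xi,k)=\int\frac{d^2r}{(2\pi)^2}e^{-ik\cdot r}\,\Sigma(\xi,r).
\end{equation}
Squaring the amplitudes (\ref{amps}) gives $\Sigma=\Sigma_R+\delta(1-\xi)\big[S(r)+\int d\xi'\,\Sigma_V(\xi',r)\big]$, with
\begin{eqnarray}
\Sigma_R&=&\int d^2v\;{\cal K}_{XY}\Big[C_FS(r)+C_FS(\xi r)-\Theta(x,y-\bar\xi Y;v)-\Theta(x-\bar\xi X,y;v)\Big],\label{real}\\
\Sigma_V&=&\int d^2v\,\Big\{{\cal K}_{XX}\big[\Theta(x+\bar\xi X,y;x-\xi X)-C_FS(r)\big]\nonumber\\
&&\qquad\quad+{\cal K}_{YY}\big[\Theta(x,y+\bar\xi Y;y-\xi Y)-C_FS(r)\big]\Big\}.\label{virt}
\end{eqnarray}
In the virtual term $x$ and $y$ are positions of the parent, which accounts for the shifted arguments. The integrals are still $d$ dimensional. At order $\alpha_s$ these are the real and virtual terms of \cite{cxy}. At $r=0$ they cancel after a translation, as quark number conservation requires.

\subsection{The soft limit}

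For $\xi\to1$ the kernel grows as $1/\bar\xi$, and the shifts in the arguments disappear. We regulate this rapidity divergence by requiring $\bar\xi>\xi_0$ for the radiated system as a whole. The coefficient of $\ln(1/\xi_0)$ is
\begin{equation}\label{bk}
\lim_{\xi\to1}\;\bar\xi\int d^2v\,\big({\cal K}_{XX}+{\cal K}_{YY}-2{\cal K}_{XY}\big)\big[\Theta(x,y;v)-C_FS(r)\big].
\end{equation}
In this limit eq.(\ref{W}) can be written as
\begin{equation}
\bar\xi W\to2\frac{\kappa\cdot\kappa'}{\kappa^2\kappa'^2}\frac{\hat\alpha(\kappa^2)\hat\alpha(\kappa'^2)}{\hat\alpha(\kappa_*^2)},\qquad\ln\kappa_*^2=\frac{\kappa^2\ln\kappa^2-\kappa'^2\ln\kappa'^2}{\kappa^2-\kappa'^2}-\frac{\kappa^2\kappa'^2}{\kappa\cdot\kappa'}\frac{\ln(\kappa^2/\kappa'^2)}{\kappa^2-\kappa'^2}.
\end{equation}
This is the triumvirate of couplings of \cite{kw}. Likewise eq.(\ref{chi2}) and the pair term of eq.(\ref{K}) reduce to eqs.(10) and (13) of that paper.

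Thus eq.(\ref{bk}) is the right hand side of the Balitsky-Kovchegov (BK) equation with quark loops \cite{balitsky,kw}. The dependence on $\xi_0$ cancels against that of the leading order term, when $S$ is evolved to include the modes below the cutoff.

\section{Removing the collinear poles}

The first two terms of eq.(\ref{real}) are proportional to
\begin{equation}\label{Phi}
\Phi(\xi,r)=2C_F\int d^2v\,\tilde W(X,Y)=2C_F\int_\kappa e^{i\kappa\cdot r}\,W(\kappa,\kappa).
\end{equation}
Adding and subtracting $2\Phi S(r)$ in the virtual term turns $\Phi$ into a plus distribution on $0\le\xi\le1$. What is left of the real and virtual terms is $-R$ and $U$, where
\begin{eqnarray}
R(\xi,r)&=&\int d^2v\;{\cal K}_{XY}\big[\Theta(x,y-\bar\xi Y;v)+\Theta(x-\bar\xi X,y;v)\big],\label{R}\\
U(\xi,r)&=&\int d^2v\,\Big\{{\cal K}_{XX}\big[\Theta(x+\bar\xi X,y;x-\xi X)\big]+{\cal K}_{YY}\big[\Theta(x,y+\bar\xi Y;y-\xi Y)\big]\nonumber\\
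&&\qquad\quad-2C_FS(r)\big[\tilde W(X,X)+\tilde W(Y,Y)-2\tilde W(X,Y)\big]\Big\}.\label{U}
\end{eqnarray}

We first show that $R$ and $U$ converge in four dimensions. We assume two usual properties of a large nucleus. Its correlators are H\"older continuous, with some exponent $\sigma>0$. It is also opaque, so that $\Theta(x,y;v)$ falls faster than any power at large $|x-v_2|$ or large $|v_1-y|$.

In the first terms of $R$ and $U$ these two separations are $X+\zeta\rho$ and $\bar\zeta\rho-\xi X$, up to multiples of $r$. This linear map of $(X,\rho)$ has determinant $\bar\zeta+\xi\zeta\ge\xi$. Hence $\Theta$ decays in both $X$ and $\rho$, and $\Theta_0$ decays in $X$. The second terms behave in the same way.

Consider the terms with $\tilde W$. Up to logarithms, $\tilde W(X,X)\sim1/X^2$ at small $X$, and it multiplies $\Theta_0-C_FS$, which vanishes there. The same holds at small $Y$. The singularities of $\tilde W(X,Y)$ are integrable. At large $v$ the last bracket in eq.(\ref{U}) falls as $r^2/v^4$ times logarithms, because eq.(\ref{Wx}) is symmetric and smooth near $X=Y$.

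For the pair terms, eq.(\ref{chi2}) gives, for any $0<\theta<1$,
\begin{equation}
|\tilde\chi|^2\le\frac{\rm const}{\rho^2(X^2+\omega\rho^2)}\le\frac{\rm const}{\omega^\theta|X|^{2-2\theta}|\rho|^{2+2\theta}} .
\end{equation}
The higher orders in eq.(\ref{chix}) multiply this bound only by logarithms. It is integrable in $\zeta$, at small $X$ and at large $\rho$. At small $\rho$ the factor $\Theta-\Theta_0=O(|\rho|^\sigma)$ gives convergence if we choose $2\theta<\sigma$. Large $X$ is cut off by the correlators, and the case $X\ne Y$ follows from the Schwarz inequality. As $\xi\to0$ the range of $X$ grows at most as $1/\xi$, which costs an integrable factor $\xi^{-2\theta}$.

All poles in $\epsilon$ are therefore in $\Phi$. On the diagonal eq.(\ref{W}) reads
\begin{equation}
\kappa^2W(\kappa,\kappa)=\frac{2\xi}{\bar\xi}\hat\alpha+(1-\epsilon)\bar\xi\Big(\hat\alpha-\frac{d\hat\alpha}{d\ln Q^2}\Big).
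\end{equation}
Expand $\hat\alpha$ in powers of $\Pi$ and use
\begin{equation}
\int\frac{d^{2-2\epsilon}\kappa}{\pi^{1-\epsilon}}\frac{e^{i\kappa\cdot r}}{(\kappa^2)^{1+(m-1)\epsilon}}=\frac{\Gamma(-m\epsilon)}{\Gamma(1+m\epsilon-\epsilon)}\Big(\frac{r^2}4\Big)^{m\epsilon}.
\end{equation}
Since $\beta\alpha_0/\epsilon=\lambda/(\lambda+\epsilon)$, we obtain
\begin{eqnarray}
\Phi&=&-\frac{C_F}{2\pi\beta}\sum_{m\ge1}\frac1m\Big(\frac\lambda{\lambda+\epsilon}\Big)^mF(\epsilon,m\epsilon),\\
F(\epsilon,u)&=&e^{\gamma_E\epsilon}G^{u/\epsilon-1}\frac{\Gamma(1-u)}{\Gamma(1+u-\epsilon)}\Big(\frac{\mu^2r^2}4\Big)^u\xi^{u-\epsilon}\left[\frac{2\xi}{\bar\xi}+(1-\epsilon)(1+u-\epsilon)\bar\xi\right].
\end{eqnarray}

The function $F$ is analytic at the origin, and following \cite{pmp} we expand it in $u$. The term $u^0$ gives $\ln(1+\lambda/\epsilon)$. The term $u^j$ with $j\ge1$ gives $\epsilon^j\sum_mm^{j-1}[\lambda/(\lambda+\epsilon)]^m$. This sum is a polynomial of degree $j$ in $\lambda/\epsilon$ with leading coefficient $(j-1)!$, so the product tends to $(j-1)!\lambda^j$. Hence
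\begin{equation}
\Phi=-\frac{C_F}{2\pi\beta}\int_0^\lambda dt\,\frac{H(-\epsilon)}{t+\epsilon}-\frac{C_F}{2\pi}\,{\cal B}\Big[\frac{F(0,u)-p}u\Big]+O(\epsilon),
\end{equation}
where
\begin{eqnarray}
H(t)\equiv F(-t,0)&=&\frac{\Gamma(4+2t)\;\xi^t}{6\,\Gamma(1-t)\Gamma(1+t)\Gamma^2(2+t)}\left[\frac{2\xi}{\bar\xi}+(1+t)^2\bar\xi\right],\\
F(0,u)&=&\frac{\Gamma(1-u)}{\Gamma(1+u)}\Big(\frac{\xi\bar\mu^2r^2}4\Big)^u(p+u\bar\xi).
\end{eqnarray}

To our accuracy, the $\overline{\rm MS}$ counterterm belonging to a splitting function $P$ is $\int_0^{\alpha_s}d\alpha\,P(\alpha)/[\alpha(\epsilon+\beta\alpha)]$. It cancels the poles of $[\Phi]_+$ at every order precisely when
\begin{equation}\label{P}
P=\frac{\alpha_sC_F}{2\pi}[H(\lambda)]_+=\frac{\alpha_sC_F}{2\pi}\Big[p+\lambda\Big(\big(\tfrac53+\ln\xi\big)p+2\bar\xi\Big)+\dots\Big]_+ ,
\end{equation}
since $[H(t)-H(-\epsilon)]/(t+\epsilon)$ is regular. Eq.(\ref{P}) is the known large $n_f$ nonsinglet splitting function \cite{gracey}. Its second term is the $n_f$ part of the two loop kernel, which is the same for space-like and time-like evolution \cite{cfp}. The poles multiplying $S(r)$ are thus absorbed into $f_q$, and those multiplying $S(\xi r)$ into $D_{h/q}$.

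The finite remainder of $\Phi$ is
\begin{equation}\label{C}
C(\xi,r)=\frac{C_F}{2\pi\beta}\int_0^\lambda dt\,\frac{H(t)-p}t-\frac{C_F}{2\pi}\,{\cal B}\Big[\frac{F(0,u)-p}u\Big].
\end{equation}
The ratio of Gamma functions in $H$, including the factor $1/6$, is $1+\frac53t-\frac13t^2+\dots$. With $L=\ln(\mu^2r^2/c_0^2)$ this gives
\begin{eqnarray}\label{C2}
C&=&\frac{\alpha_sC_F}{2\pi}\big(\bar\xi-pL\big)\nonumber\\
&+&\frac{\alpha_s^2C_Fn_f}{12\pi^2}\left\{p\Big[\frac{L^2}2+L\Big(\ln\xi+\frac53\Big)+\frac{\ln^2\xi}4+\frac56\ln\xi+\frac{14}9\Big]+\bar\xi\Big(L-\frac12\Big)\right\}+\dots
\end{eqnarray}

This expression can be checked independently. For $\xi<1$, $\Phi$ is the Fourier transform of the transverse momentum distribution of a quark in a quark. At $L=0$, twice the second line of eq.(\ref{C2}) is
\begin{equation}
\Big(\frac{\alpha_s}\pi\Big)^2C_Fn_f\left[\frac{14}{27\bar\xi}+\frac p{72}\ln\xi\,(3\ln\xi+10)-\frac{37+19\xi}{108}\right],
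\end{equation}
which agrees with the $n_f$ term of the two loop Drell-Yan collinear coefficient, eq.(23) of \cite{catani}.

Collecting the pieces, the hadron spectrum is given by eqs.(\ref{hybrid}) and (\ref{nSigma}), with $\overline{\rm MS}$ distribution and fragmentation functions, and with
\begin{eqnarray}\label{final}
\Sigma(\xi,r)&=&\delta(1-\xi)S(r)+[C(\xi,r)]_+\big[S(r)+S(\xi r)\big]\nonumber\\
&-&\theta(\bar\xi-\xi_0)\,R(\xi,r)+\delta(1-\xi)\int_0^{1-\xi_0}d\xi'\,U(\xi',r).
\end{eqnarray}
Here $C$, $R$ and $U$ are given by eqs.(\ref{C}), (\ref{R}) and (\ref{U}). Eq.(\ref{final}) contains every term $\alpha_s^{n+1}n_f^n$ of the impact factor. Its NNLO part is obtained by inserting eqs.(\ref{W2}), (\ref{chi2}) and (\ref{C2}).

\section{Back to large transverse momentum}

We now extract the inelastic term. As in \cite{ak}, it is the contribution of target fields that vary slowly on the scale $1/k$. We therefore take $V_x$ to be smooth on the scale $1/Q_s$, and let $k/Q_s\to\infty$ at fixed $0<\xi<1$. The elastic term, the virtual term and the counterterms then fall faster than any power of $k$.

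The real term is the square of the Fourier transform in $X$, at fixed $v$, of the wave function times ${\cal M}$. Each power of $X$ in the Taylor expansion of ${\cal M}$ acts as $i\partial_\kappa$ at $\kappa=k$, and costs a factor $Q_s/k$. In this section $Q^2=k^2/\xi$, $\hat\alpha=\hat\alpha(Q^2)$ and $\hat\lambda=\beta\hat\alpha$.

Write $V_{v+X}=V_v(1+iX\cdot{\cal A}^ct^c+\dots)$. Then
\begin{equation}
\langle{\cal A}_i^c{\cal A}_j^d\rangle=\frac{\delta_{ij}\delta^{cd}}{2C_F}\,{\cal G},\qquad{\cal G}=\int_qq^2N_F(q).
\end{equation}
Let $T_q,T_1,T_2$ be the color generators of the tagged quark and of the pair, and let $T_g=T_1+T_2$. To first order in $X$ and $\rho$, up to an overall color rotation,
\begin{equation}
{\cal M}=i{\cal A}^c\cdot(X\,T_X^c+\rho\,T_\rho^c)\;t^a\otimes t^a,\qquad T_X=\bar\xi T_q-\xi T_g,\qquad T_\rho=\bar\zeta T_1-\zeta T_2 .
\end{equation}
In this state $T_g^2=N_c$ and $T_q\cdot T_g=-N_c/2$, so that
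\begin{eqnarray}
&&T_X^2=\bar\xi^2C_F+\xi N_c,\qquad T_\rho^2=C_F-\omega N_c,\nonumber\\
&&T_X\cdot T_\rho=-\tfrac14N_c(1+\xi)\Delta+\tfrac12\bar\xi\,T_q\cdot(T_1-T_2).\label{color}
\end{eqnarray}
We define the inelastic weight $w$ by
\begin{equation}\label{ninel}
n_{inel}(\xi,k)=\frac{\hat\alpha}{2\pi^2k^4}\int\frac{d^2q}{(2\pi)^2}\,q^2N_F(q)\;w,\qquad w=w_{XX}+w_{X\rho}+w_{\rho\rho}.
\end{equation}

At fixed $\kappa=k$ the pair wave function falls exponentially for $|\rho|>1/(\sqrt\omega Q)$. Each power of $\rho$ therefore brings a factor $\omega^{-1/2}$. The $\zeta$ integral converges with one such factor but not with two. The expansion in $\rho$ is thus legitimate in $w_{XX}$ and $w_{X\rho}$, while $w_{\rho\rho}$ needs more care.

The first term is $w_{XX}=T_X^2\,(k^4/2\hat\alpha)\,\partial_\kappa\cdot\partial_{\kappa'}W$ at $\kappa=\kappa'=k$. Expanding the divided differences in eq.(\ref{W}), with $\partial=d/dk^2$,
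\begin{equation}
\partial_\kappa\cdot\partial_{\kappa'}W=-p\Big(2\partial+2k^2\partial^2+\frac23k^4\partial^3\Big)\frac{\hat\alpha}{k^2}+\frac{4\xi}{3\bar\xi}k^2\partial^3\hat\alpha .
\end{equation}
For a power $\hat\alpha=(k^2)^{-u}$ this equals $2(k^2)^{-2-u}(1+u)[p+\frac13\bar\xi u(2+u)]$. Since $d\hat\alpha/d\ln k^2=-\beta\hat\alpha^2$, the operation ${\cal B}$ replaces $u^n$ by $n!\hat\lambda^n$. Hence
\begin{equation}
w_{XX}=(\bar\xi^2C_F+\xi N_c)\Big[p+\hat\lambda\big(p+\tfrac23\bar\xi\big)+2\bar\xi\big(\hat\lambda^2+\hat\lambda^3\big)\Big].
\end{equation}

In the mixed term, parity in $l$ leaves only the interference between the two terms of eq.(\ref{phi}). The derivative of $\hat\alpha$ multiplies a total derivative in $l$ and drops out. The two interference terms give
\begin{equation}
\int_l\overline{\partial_\kappa\phi^*\cdot\partial_l\phi}=\frac{\xi(1+\xi)\Delta}{\pi k^4}\Big(-\frac13+\frac23\Big).
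\end{equation}
This is odd in $\Delta$, so the last term of eq.(\ref{color}) does not contribute. We find
\begin{equation}
w_{X\rho}=\frac{k^4\hat\alpha}2\,\frac{n_f}{2\bar\xi}\int_0^1d\zeta\;2\,T_X\cdot T_\rho\,\frac{\xi(1+\xi)\Delta}{3\pi k^4}=\hat\lambda N_c\frac{\xi(1+\xi)^2}{12\bar\xi}.
\end{equation}

The last term involves $|{\cal M}|^2\equiv\frac2{N_c}\langle{\rm tr}\,{\cal M}^\dagger{\cal M}\rangle$ at $X=0$. At $\zeta=0$ or $\zeta=1$, eq.(\ref{M}) gives exactly $|{\cal M}|^2=2C_F[1-S(\rho)]$. We keep this part unexpanded for all $\zeta$. The difference is bounded by a constant times $\omega Q_s^2\rho^2$. It can therefore be replaced by its small $\rho$ limit, $-\frac12\omega N_c{\cal G}\rho^2$. Using
\begin{equation}
\int_l\overline{|\partial_l\phi|^2}=\frac\xi{3\pi k^4}\left[\frac{2(1+\xi^2)(1-2\omega)}\omega+8\xi\right],
\end{equation}
we find that the difference contributes $\frac23\hat\lambda N_c\,\xi(1+\xi+\xi^2)/\bar\xi$ to $w_{\rho\rho}$.

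The unexpanded part has the form familiar from deep inelastic scattering in the dipole picture \cite{nz}. It contributes $\frac{\hat\alpha^2}{2\pi^2}\frac{n_fC_F}{2\bar\xi}\int_qN_F(q)I(q)$ to $n$. After averaging over the direction of $q$, and with a Feynman parameter $t$ and $\tau=t\bar t$,
\begin{equation}
I=\int_0^1d\zeta\int_l\overline{|\phi(k,l+q)-\phi(k,l)|^2}=\frac{q^2}{2\pi k^2}\int_0^1d\zeta\int_0^1dt\,\frac{(1+\xi^2)(1-2\omega)(1-2\tau)+16\xi\omega\tau}{\omega Q^2+\tau q^2}.
\end{equation}
For $q\ll Q$ we have $\int d\zeta\,(1-2\omega)/(\omega Q^2+\tau q^2)\to2[\ln(Q^2/\tau q^2)-1]/Q^2$. Also $\int dt\,(1-2\tau)=\frac23$ and $\int dt\,(1-2\tau)\ln\tau=-\frac{13}9$. Thus
\begin{equation}
I\to\frac{2\xi q^2}{3\pi k^4}\left[(1+\xi^2)\Big(\ln\frac{Q^2}{q^2}+\frac76\Big)+2\xi\right].
\end{equation}

Adding everything, the leading twist inelastic term is eq.(\ref{ninel}) with $\hat\alpha=\alpha_s(e^{-5/3}k^2/\xi)$, $\hat\lambda=-n_f\hat\alpha/6\pi$ and
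\begin{eqnarray}\label{weight}
w&=&(\bar\xi^2C_F+\xi N_c)\Big[p+\hat\lambda\big(p+\tfrac23\bar\xi\big)+2\bar\xi\big(\hat\lambda^2+\hat\lambda^3\big)\Big]\nonumber\\
&+&\hat\lambda\,\frac\xi{\bar\xi}\left\{\frac{N_c}{12}(9+10\xi+9\xi^2)-2C_F\Big[(1+\xi^2)\Big(\ln\frac{k^2}{\xi q^2}+\frac76\Big)+2\xi\Big]\right\}.
\end{eqnarray}
The series in $\hat\lambda$ terminates. Without quark loops we recover eq.(\ref{akterm}).

Two checks test the new terms. The first concerns the logarithm. For a target of area $S_\perp$ and gluon density $xf_g$ one has ${\cal G}=2\pi^2\alpha_sxf_g/(N_cS_\perp)$. One DGLAP step generates the sea $xf_{sea}=(\alpha_sn_f/3\pi)\,xf_g\ln(k^2/q^2)$. The logarithmic term of eq.(\ref{ninel}) is then
\begin{equation}
\frac{xf_{sea}}{S_\perp}\,\frac{\alpha_s^2C_F}{N_c}\,\frac{\xi\,p(\xi)}{k^4}.
\end{equation}
This is exactly what collinear factorization gives from the $qq'\to qq'$ cross section, $d\sigma/d\hat t=\pi\alpha_s^2C_F(1+\xi^2)/(N_c\hat t^2)$ with $\hat t=-k^2/\xi$.

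The second check concerns the constants. For $\xi\to1$, to first order in $\lambda$,
\begin{equation}
\hat\alpha w\to\frac{2N_c\alpha_s(k^2)}{\bar\xi}\,\frac{\alpha_s(k^2)}{\alpha_s(q^2)}\left\{1+\lambda\Big[\frac53+\frac1{N_c^2}\Big(\frac{13}6+\ln\frac{k^2}{q^2}\Big)\Big]\right\}.
\end{equation}
The ratio of couplings appears because $q^2N_F(q)$ is proportional to $\alpha_s(q^2)$ times the unintegrated gluon density. The curly bracket reproduces the $n_f$ dependent collinear poles of the NLO BFKL eigenvalue \cite{fl},
\begin{equation}
-\frac{n_f}{6N_c}\left[\frac5{3\gamma}+\frac1{N_c^2}\Big(\frac{13}{6\gamma}+\frac1{\gamma^2}\Big)\right].
\end{equation}
All three parts of $w$ are needed to produce the coefficient $13/(6N_c^2)$.

\section{Discussion}

Eq.(\ref{final}) shows that in the nonsinglet channel hybrid factorization holds for all terms $\alpha_s^{n+1}n_f^n$, and it gives their finite parts. Beyond one loop a single new target correlator appears, in which the gluon is opened into a pair. At large $N_c$ it is a product of two dipoles, so no new nonperturbative input is needed.

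The result bears directly on the running coupling problem of \cite{rc}. There a coupling that depends on $r$ was found to act as a spurious source of transverse momentum. This cannot happen in eq.(\ref{real}). One kernel multiplies all four color structures, and their sum vanishes when there is no scattering. The kernel $\tilde W$ is also smooth at $r=0$, and for $X\simeq Y$ its scale is of order $1/(\xi X^2)$. This supports the daughter gluon prescription of \cite{rc} for the hard tail, and supplies its dependence on $\xi$. Eq.(\ref{C}) covers the collinear terms to which that prescription could not be applied. The second term of eq.(\ref{W}) comes from longitudinal gluons and has no counterpart at one loop.

Eq.(\ref{weight}) also refines the observation of \cite{ak} that the inelastic term is the one sensitive to saturation. At lowest order the target enters only through ${\cal G}$. With quark loops it enters also through the average of $\ln q^2$ with weight $q^2N_F(q)$, which we may call $\ln Q_0^2$. A nucleus and a proton with equal gluon density per nucleon then differ in $w$ by $2\hat\lambda C_F\,\xi p\ln(Q_{0A}^2/Q_{0p}^2)$. For $Q_{0A}>Q_{0p}$ this is a suppression, and it fades only logarithmically with $k$. It is the leading twist shadowing of the sea, which the one loop impact factor does not see.

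This is not the full NNLO cross section. We have not calculated the terms of order $\alpha_s^2$ without a factor $n_f$, nor the gluon and singlet channels, which are needed for $\pi^0$ production. One may follow \cite{blm} and replace $\beta$ by $(11N_c-2n_f)/12\pi$ in $\hat\alpha$ and $C$. That gives the one loop term its correct renormalization scale dependence, but it is only an estimate of the gluonic constants. We have also used a cutoff in plus momentum, so the refinements of \cite{aabkl,imt,threshold,aakl} remain necessary, and we make no claim about positivity at fixed order. The numerical size of the new terms in RHIC and LHC kinematics remains to be evaluated.

\end{document}
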